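\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\newtheorem{definition}[proposition]{Definition}

\newcommand\supp{\operatorname{sp}}
\newcommand\St{\operatorname{St}}
\newcommand\lin{\operatorname{lin}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Shelling bounded complexes after subdivision]
{Bounded complexes that are balls are shellable after one or two barycentric subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong proved that the bounded complex of a uniform affine oriented matroid is a ball. We prove that its second barycentric subdivision is vertex decomposable, and that the same holds for every affine oriented matroid whose bounded complex is a ball. For an arbitrary real hyperplane arrangement, the bounded complex is a ball if and only if its first barycentric subdivision is shellable. This is best possible: there are nine hyperplanes in $\R^5$ whose bounded complex is a non-shellable ball.
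\end{abstract}

\maketitle

\section{Introduction}

The bounded faces of an affine hyperplane arrangement form a polyhedral complex, its {\em bounded complex}. The construction also makes sense for arrangements of pseudo-hyperplanes, that is, for affine oriented matroids, where it gives a regular cell complex $\L^{++}$.

The topology of this complex was first considered by Zaslavsky~\cite{Za}. It is contractible, by work of Ziegler and of Bj\"orner and Ziegler (see~\cite[\S 4.5]{BLSWZ}), and Dong~\cite{D1} showed that it is pure and collapsible. In~\cite{D2} Dong proved that it is a piecewise-linear ($PL$) ball if the oriented matroid is uniform, as Zaslavsky had conjectured for simple arrangements. Okazaki and Yanagawa~\cite{OY} showed that it is a homology manifold whenever an associated monomial ideal is Cohen--Macaulay. The paper~\cite{D2} ends by asking when the bounded complex has the stronger property of being shellable.

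Being a $PL$ ball is in general far weaker than being shellable. For every $k$ there are triangulated $3$-balls whose $k$th barycentric subdivision is not even collapsible~\cite{Go}. The purpose of this paper is to show that for bounded complexes the gap is small, and to measure it exactly for real arrangements. Whenever $\L^{++}$ is a ball, and in particular in the uniform case, its second barycentric subdivision is vertex decomposable and hence shellable. For a real arrangement, with no assumption of general position, the first subdivision is already shellable. One subdivision is also needed, since in every dimension $d\geq5$ there is a real arrangement whose bounded complex is a non-shellable ball. The theorem of~\cite{D2} is a consequence of these results and is not used in their proofs. We do not know whether one subdivision suffices for non-realizable oriented matroids.

The ideas are as follows. For oriented matroids we collapse the links by adding one element at a time, in the spirit of~\cite{D1}. We then turn collapses into a shelling by the method of Hachimori~\cite{Hac} and of Magnard, Skotnica and Tancer~\cite{MST}. Their theorem concerns simplicial complexes and would lead to the third subdivision of $\L^{++}$; working with posets saves one. For real arrangements we alternate between two sweeps. One passes through the vertices, as in a line shelling~\cite{BM}. The other passes through the cells, in the order in which a growing convex set touches them.

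Section 2 collects the facts that we quote. Section 3 states the theorems and reduces the positive results to three lemmas, which are proved in Sections 4, 5 and 6. Section 7 constructs the non-shellable balls, and Section 8 lists open questions.

\section{Affine oriented matroids}

We use the notation of~\cite{D2} and refer to~\cite{BLSWZ} for background. An oriented matroid $(E,\L)$ is given by its set of covectors $\L\subseteq\{+,-,0\}^E$, ordered componentwise by $0<+$ and $0<-$. The support and the zero set of $X$ are $\supp(X)$ and $z(X)$. The set $\L$ is closed under negation and composition $X\circ Y$, and it satisfies {\em elimination}: if $X_e=-Y_e\neq0$, there is $Z\in\L$ with $Z_e=0$ that agrees with $X\circ Y$ wherever $X$ and $Y$ do not have opposite nonzero signs. The restriction to $A\subseteq E$ is written $\L|_A$. Restriction to $z(X)$ is an isomorphism $\L_{\geq X}\cong\L|_{z(X)}$.

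An {\em affine oriented matroid} is a triple $(E,\L,g)$ in which $g\in E$ is not a loop. Its {\em bounded complex} is
$$
\L^{++}=\{X\in\L\setminus\{0\}\ :\ Y_g=+\ \hbox{for all}\ 0<Y\leq X\}.
$$
The realizable case is that of an essential arrangement of affine hyperplanes in $\R^d$, with $g$ the hyperplane at infinity. We identify a regular cell complex with its poset $P$ of nonempty faces. The order complex $\Delta(P)$, which includes the empty chain, is its first barycentric subdivision. We write $\widehat P=P\cup\{\hat0,\hat1\}$.

\begin{proposition}[\cite{D1}]\label{dong}
The complex $\L^{++}$ is pure and collapsible, and all its maximal covectors have the same support $E_1$.
\end{proposition}

Contracting $E\setminus E_1$ leaves $\L^{++}$ unchanged and preserves realizability. We may therefore assume, when convenient, that $\L^{++}$ is {\em full dimensional}, meaning that its maximal covectors are topes.

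\begin{proposition}[{\cite[Corollary 4.3.7]{BLSWZ}}]\label{interval}
Every open interval of $\L\cup\{\hat1\}$ is the face poset of a shellable regular cell decomposition of a sphere.
\end{proposition}

Shellings of regular cell complexes are defined in~\cite[4.7.14]{BLSWZ}. Part of the definition is that each maximal cell after the first meets the union of its predecessors in a nonempty union of facets.

\begin{proposition}\label{root}
A collapsible regular cell complex collapses to any prescribed vertex. A nonempty shellable regular cell decomposition of a sphere becomes collapsible when any one maximal cell is removed.
\end{proposition}

\begin{proof}
For the last cell of a shelling the second statement is in Chari~\cite{Ch}. Elementary collapses can be reordered by weakly decreasing dimension. The last ones then run along a spanning tree of the graph. For a punctured sphere, the first ones run along a spanning tree of the dual graph. In both cases the root of the tree can be chosen freely.
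\end{proof}

A vertex decomposable complex is shellable. A contractible shellable simplicial complex in which every ridge lies in at most two facets is a $PL$ ball~\cite[4.7.22]{BLSWZ}. Balls and shellable complexes are {\em Cohen--Macaulay} over every field: each open interval of $\widehat P$ has reduced homology only in its top dimension.

\section{Outline of the proof}

These are our results.

\begin{theorem}\label{main}
For an affine oriented matroid $(E,\L,g)$ the following are equivalent.
\begin{enumerate}
\item $\L^{++}$ is Cohen--Macaulay over some field.
\item $\L^{++}$ is a $PL$ ball.
\item The second barycentric subdivision of $\L^{++}$ is vertex decomposable.
\end{enumerate}
They all hold if $(E,\L,g)$ is uniform.
\end{theorem}

\begin{theorem}\label{real}
The bounded complex $\L^{++}$ of an essential real hyperplane arrangement is a ball if and only if $\Delta(\L^{++})$ is shellable.
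\end{theorem}

\begin{theorem}\label{example}
For every $d\geq5$ there is an arrangement of $d+4$ hyperplanes in $\R^d$ whose bounded complex is a $PL$ $d$-ball and is not shellable.
\end{theorem}

The local structure of $\L^{++}$ at $X\in\L^{++}$ is governed by
$$
\U_X=\{U\in\L\ :\ U_g=0\ \hbox{and}\ U_e\in\{0,X_e\}\ \hbox{for all}\ e\in\supp(X)\}.
$$
For an arrangement, $\U_X$ describes the directions in which one can go from $X$ to infinity without meeting a hyperplane that does not contain $X$.

\begin{definition}\rm
A covector $X\in\L^{++}$ is {\em pinched} if $\U_X=-\U_X\neq\{0\}$.
\end{definition}

An example is the common vertex of the two triangles cut out by two parallel lines and two lines that cross between them.

\begin{lemma}\label{links}
Let $X\in\L^{++}$.
\begin{enumerate}
\item If $\U_X=\{0\}$, then $\L^{++}_{>X}=\L_{>X}$.
\item If $X$ is pinched, then $\L^{++}_{>X}$ is a proper subcomplex of $\L_{>X}$ with an even number of cells.
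\item If $\U_X\neq-\U_X$, then $\L^{++}_{>X}$ is collapsible.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{second}
If no covector is pinched, then the second barycentric subdivision of $\L^{++}$ is vertex decomposable.
\end{lemma}

\begin{lemma}\label{first}
If no covector is pinched and $\L$ is realizable, then $\Delta(\L^{++})$ is shellable.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{real}]
For the equivalences we may assume that $\L^{++}$ is full dimensional. It is then a contractible subcomplex of a sphere of the same dimension, so (3) implies (2). Condition (1) holds if $\L^{++}$ is a ball or if $\Delta(\L^{++})$ is shellable. By Lemmas~\ref{second} and~\ref{first}, it remains to see that (1) excludes a pinched covector $X$. By purity, $\L^{++}_{>X}$ has the dimension of the sphere $\L_{>X}$. Being a proper subcomplex, it has no reduced homology in that dimension. So (1) forces its Euler characteristic to be $1$, contrary to Lemma~\ref{links}(2).

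Now let $\L$ be uniform of rank $r$. If $|E|=r$, then $\L^{++}$ is a point. Let $|E|>r$ and suppose that $X$ is pinched. All members of $\U_X$ vanish on $\supp(X)$ and one of them is nonzero, so $\supp(X)$ is independent. Since $|z(X)|\leq r-1$, there is $e\neq g$ in $\supp(X)$. Some covector equals $X_e$ at $e$ and vanishes on the rest of $\supp(X)$. It lies in $\U_X$, a contradiction. Hence Lemma~\ref{second} applies.
\end{proof}

\section{The links in $\L^{++}$}

A {\em pairing} of a finite poset is a linear extension $\sigma_1,\tau_1,\ldots,\sigma_t,\tau_t$ with $\sigma_i<\tau_i$ for all $i$. Then $\tau_i$ covers $\sigma_i$. A pairing of a face poset with the empty face adjoined is the same as a collapse to the vertex $\tau_1$, read backwards.

\begin{proof}[Proof of Lemma~\ref{links}]
Let $A\subseteq z(X)$ and $Y\in\L|_A$. A {\em witness} for $Y$ is a nonzero $U\in\U_X$ with $U|_A\leq Y$. Let $K(A)$ be the order ideal of the covectors in $\L|_A$ that have no witness. Restriction identifies $\L^{++}_{\geq X}$ with $K(z(X))$, which gives (1). If $X$ is pinched, then $K(z(X))$ is closed under negation and omits $U|_{z(X)}$ for every nonzero $U\in\U_X$. This gives (2).

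For (3) we construct a pairing of $K(z(X))$. Choose a minimal $J\subseteq z(X)$ such that $\supp(X)\cup J$ spans the matroid. For each $j\in J$ there is a covector that is nonzero at $j$ and zero on the rest of $\supp(X)\cup J$. Some member of $\U_X$ does not vanish on $\supp(X)$. Eliminating against these covectors or their negatives, we make it vanish on $J$ without changing it on $\supp(X)$. Hence $K(J)$ is empty and has the empty pairing.

Suppose that $J\subseteq A$, that $K(A)$ has a pairing, and that $e\in z(X)\setminus A$. A covector $Y\in\L|_A$ has either one lift to $A\cup\{e\}$ or three lifts $Y^0,Y^+,Y^-$. In the second case we say that $Y$ is {\em cut}. The lifts of the members of $K(A)$ form an order ideal in $K(A\cup\{e\})$. We pair this ideal by replacing each pair $\sigma,\tau$ as follows.
\begin{itemize}
\item If $\sigma$ is cut, then so is $\tau$, by composition. Use $\sigma^0,\tau^0,\sigma^+,\tau^+,\sigma^-,\tau^-$.
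\item If neither is cut, use their lifts, which are comparable by composition.
\item If only $\tau$ is cut and $\sigma^s$ is the lift of $\sigma$, use $\tau^0,\tau^{-s},\sigma^s,\tau^s$.
\end{itemize}
In the last case $s\neq0$. Otherwise $e$ would lie in the closure of $z(\sigma)$, so the ranks of $z(\sigma^0)$ and $z(\tau^+)$ would differ by one, although $\sigma^0<\tau^0<\tau^+$.

Next let $Y\in\L|_A\setminus K(A)$. If a witness for $Y$ vanishes at $e$, then no lift of $Y$ is in $K(A\cup\{e\})$. If two witnesses $U,U'$ have opposite signs at $e$, then elimination gives a witness vanishing at $e$. It is nonzero because it agrees with $U\circ U'$ on the spanning set $\supp(X)\cup A$. In the remaining case all witnesses have the same sign $s\neq0$ at $e$. Then $Y^s$ is a lift, by composition, and is not in $K(A\cup\{e\})$. If $Y$ is cut, both $Y^0$ and $Y^{-s}$ are in $K(A\cup\{e\})$. Appending these pairs $Y^0,Y^{-s}$ by increasing rank of $Y$ completes a pairing of $K(A\cup\{e\})$.
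\end{proof}

\section{The second subdivision}

Call an ordering of the vertices of a pure simplicial complex {\em recursive} if the dimension is at most $0$, or if the following two conditions hold. Every vertex but the first has an earlier neighbor. The link of every vertex has a recursive ordering in which the earlier neighbors of that vertex come first. This is a recursive atom ordering of the face lattice. By theorems of Bj\"orner and Wachs (\cite[Theorem 3.2]{BW1} and~\cite[Theorem 11.6]{BW2}), it makes the barycentric subdivision vertex decomposable. So we look for a recursive ordering of $\Delta(\L^{++})$.

Let $\widehat P$ be graded and let $x<y$ in $\widehat P$. A {\em listing} of $[x,y)$ is either a pairing of $[x,y)$, or a pairing of $[x,y)\setminus\{c\}$ followed by a coatom $c$ of $[x,y]$. We then call $c$ {\em unpaired}. If $y$ covers $x$, the only listing is the unpaired element $x$. We say that $P$ is {\em good} if for all $x<y$ in $\widehat P$:
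\begin{enumerate}
\item[(G1)] if $y\neq\hat1$, every coatom of $[x,y]$ is unpaired in some listing of $[x,y)$;
\item[(G2)] for every atom $a\neq y$ of $[x,y]$, some listing of $[x,y)$ begins with the pair $x,a$.
\end{enumerate}
The next lemma is a version for posets of the main theorem of~\cite{MST}.

\begin{lemma}\label{good}
Let $P$ be good, and let $\hat0,\tau_1,\sigma_2,\tau_2,\ldots,\sigma_t,\tau_t,(c)$ be a listing of $[\hat0,\hat1)$, where $c$ may be absent. Then
$$
\tau_1,\ \tau_2,\sigma_2,\ \ldots,\ \tau_t,\sigma_t,\ (c)
$$
is a recursive ordering of $\Delta(P)$.
\end{lemma}

\begin{proof}
We use induction on $\dim\Delta(P)$, which we may assume positive. The link of $v\in P$ is $\Delta(P_v)$, where $P_v=P_{<v}\cup P_{>v}$.

Let $x<v<y$. By (G1) the set $[x,v)$ has odd cardinality, so each of its listings has an unpaired element. Concatenate a listing of $[x,v)$ with one of $[v,y)$ and delete $v$. The unpaired element takes the place of $v$, and we obtain a listing of $[x,y)$ in $\widehat{P_v}$. A coatom of this interval can be prescribed in the second listing, or in the first if $y$ covers $v$. An atom can be prescribed in the first listing, or in the second if $v$ covers $x$. All other intervals of $\widehat{P_v}$ are intervals of $\widehat P$. Hence $P_v$ is good, and by induction every concatenation with $x=\hat0$ and $y=\hat1$ yields a recursive ordering of the link.

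For $v=\tau_1$ any concatenation will do. The same is true for $v=c$, all of whose neighbors are earlier. For $v=\tau_j$ with $j\geq2$, the earlier neighbors form $P_{<v}\setminus\{\sigma_j\}$, and we list $[\hat0,v)$ with $\sigma_j$ unpaired. For $v=\sigma_j$ they form $P_{<v}\cup\{\tau_j\}$, and we list $[v,\hat1)$ beginning with $v,\tau_j$. In both cases the earlier neighbors together with $\hat0$ make up an initial sequence of pairs. So there is at least one of them, and they come first.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{second}]
Let $P=\L^{++}$. By Proposition~\ref{dong}, $\widehat P$ is graded and $P$ is collapsible. The intervals $(x,y)$ with $y\neq\hat1$ are shellable spheres by Proposition~\ref{interval}. For $X\in P$ the interval $(X,\hat1)$ is a shellable sphere or is collapsible, by Lemma~\ref{links}. Thus $P$ is good by Proposition~\ref{root}, and Lemma~\ref{good} applies.
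\end{proof}

\section{The first subdivision}

We shall shell $\Delta(\L^{++})$ in pieces. An ordered partition $\Psi_1,\ldots,\Psi_t$ of a family $\Psi$ of finite sets is {\em increasing} if $\alpha\subseteq\beta$, $\alpha\in\Psi_i$ and $\beta\in\Psi_j$ imply $i\leq j$. We call $\Psi$ {\em $n$-shellable} if it has an increasing partition into Boolean intervals $[\alpha,\beta]$ with $|\beta|=n$. The empty family is $n$-shellable for all $n$. For a simplicial complex this is the usual notion of shellability in dimension $n-1$.

Two rules will be used throughout. A family with an increasing partition into $n$-shellable parts is $n$-shellable. If $\Psi$ is $n$-shellable and $\Psi'$ is $n'$-shellable on a disjoint ground set, then
$$
\Psi*\Psi'=\{\alpha\cup\alpha'\ :\ \alpha\in\Psi,\ \alpha'\in\Psi'\}
$$
is $(n+n')$-shellable, by the lexicographic order on pairs of intervals.

Let $V$ be a real vector space of dimension $n$, and let $\ell_e$, $e\in E$, be linear forms spanning $V^*$. The {\em faces} of this central arrangement are taken to be closed, and the one-dimensional faces are the {\em rays}. A {\em cone} is a closed convex cone, not necessarily polyhedral. For a cone $C$ put $\lin C=C\cap-C$, and let $P(C)$ be the poset of nonzero faces $F$ with $F\cap C=0$.

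For a face $F$, let $\St F$ be the intersection of the closed half-spaces that contain $F$ and are bounded by hyperplanes $\ell_e=0$ not containing $F$. Thus $\St0=V$. We call $C$ {\em unpinched} if none of the cones $C\cap\St F$, for $F\in P(C)\cup\{0\}$, is a nonzero linear subspace.

The forms vanishing on $F$ define an arrangement in $V_F=V/\operatorname{span}F$. Its faces are the images $\bar G$ of the faces $G\supseteq F$, and $G$ is the preimage of $\bar G$ in $\St F$. For $F\in P(C)$, let $C_F$ be the image of $C\cap\St F$ in $V_F$.

\begin{lemma}\label{local}
Let $C\subseteq D$ be cones with $\lin C=\lin D$, and let $C$ be unpinched.
\begin{enumerate}
\item $D$ is unpinched.
\item If $F\in P(C)$, then $C_F$ is an unpinched cone and $P(C)_{>F}\cong P(C_F)$.
\item If $F\in P(D)$, then $\lin C_F=\lin D_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D\cap\St F$ is a subspace, then it lies in $\lin D\subseteq C$ and so equals $C\cap\St F$. This proves (1).

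Let $F\in P(C)$. Since $\St F\cap\operatorname{span}F=F$, a cone $C'\subseteq C\cap\St F$ meets the kernel of the projection only in $0$. Its image is therefore closed. Moreover, two vectors of $C'$ with opposite images are opposite. Hence the lineality space of the image is the image of $\lin C'$, and the image is a nonzero subspace exactly when $C'$ is one. For $G\supseteq F$, the cones $C\cap G$ and $C\cap\St G$ have images $C_F\cap\bar G$ and $C_F\cap\St\bar G$. This proves (2). Finally $\lin C_F$ is the image of $\lin C\cap\lin\St F$, and likewise for $D$, which proves (3).
\end{proof}

The next lemma enlarges a cone in steps, so that the faces met in each step lie on one side of a supporting hyperplane.

\begin{lemma}\label{grow}
Let $L$ be a subspace, let $L\subsetneq C\subseteq D$ be cones, and let $y$ be a linear form that is zero on $L$ and negative on $D\setminus L$. There are cones $C=C_0\subseteq\cdots\subseteq C_m$ and nonzero linear forms $w_1,\ldots,w_m$ such that
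\begin{enumerate}
\item $y<0$ on $C_m\setminus L$, and $P(C_m)=P(D)$;
\item $w_i\leq0$ on $C_i$, and $w_i\geq0$ on every face in $P(C_{i-1})\setminus P(C_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the affine space $\{y=-1\}$ of $V/L$, and use a tilde for the trace there of the image of a cone. The cones containing $L$ on which $y$ is negative outside $L$ correspond to the compact convex sets. A face $F\in P(C)$ meets such a cone outside $0$ exactly when the polyhedron $\tilde F$ meets the corresponding set.

Let $B$ be a Euclidean unit ball of translation vectors, and put
$$
K_t=(1-t)\tilde C+t\tilde D+(1+t)\varepsilon B\qquad(0\leq t\leq1).
$$
For small $\varepsilon>0$, the sets $K_0$ and $K_1$ meet the same polyhedra $\tilde F$ as $\tilde C$ and $\tilde D$, respectively. The sets $K_t$ vary continuously, and $K_s$ lies in the interior of $K_t$ for $s<t$. Because of the summand $B$, each boundary point of $K_t$ lies on just one supporting hyperplane.

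For $F\in P(C)\setminus P(D)$ there is a first time $t>0$ at which $K_t$ meets $\tilde F$. Then $\tilde F$ misses the interior of $K_t$, and we assign to $F$ a supporting hyperplane of $K_t$ that weakly separates the two sets. Let $H_1,\ldots,H_p$ be the distinct hyperplanes assigned at time $t$. The sets $K_t\cap H_j$ are pairwise disjoint.

Start with $\tilde C$ and run through these finitely many times in increasing order. At time $t$ the current set lies in the interior of $K_t$. Take its convex hull with $K_t\cap H_1$, then with $K_t\cap H_2$, and so on. After the $j$th of these steps the set lies in $K_t$ and misses $H_{j+1},\ldots,H_p$. So the faces first met in that step are exactly those assigned to $H_j$ at time $t$.

This defines the cones $C_i$. Let $w_i$ be a form defining the corresponding hyperplane, with $w_i\leq0$ on $C_i$. If $F$ is first met by $C_i$, then $w_i\geq0$ on $F\cap\{y<0\}$, and $w_i(x)=0$ at some point $x$ of that set. For any $u\in F$ and small $\delta>0$ the point $x+\delta u$ is also in that set. Hence $w_i(u)\geq0$.
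\end{proof}

\begin{lemma}\label{cell}
Let $G$ be a nonzero face and $y$ a linear form that vanishes on no ray of $G$. Let $\Lambda_G$ be the family of chains of nonzero faces whose greatest element is $G$ and whose least element lies in $\{y\leq0\}$. Then $\Lambda_G$ is $(\dim G)$-shellable.
\end{lemma}

\begin{proof}
The case of a ray is trivial. In general $G$ is the cone over a polytope. Order its vertices by decreasing value of a small generic perturbation of $y$. This is a line shelling of the polar polytope~\cite{BM}, and hence a recursive atom ordering~\cite{BW1}. So the complex $\Sigma$ of chains of proper nonzero faces of $G$ has a shelling in which the maximal chains are sorted by their rays, in this order. If $y\leq0$ on $G$, then $\Lambda_G=\{\{G\}\}*\Sigma$. Otherwise the maximal chains whose ray has $y>0$ come first. They generate the subcomplex $\Sigma'$ of chains with no element in $\{y\leq0\}$, and $\Lambda_G=\{\{G\}\}*(\Sigma\setminus\Sigma')$.
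\end{proof}

We can now set up the induction. Let $C$ be unpinched. We consider families of two kinds:
\begin{itemize}
\item the {\em absolute} family $\Psi=\Delta(P(C))$, for which we put $D=C$;
\item the {\em relative} families $\Psi=\Delta(P(C))\setminus\Delta(P(D))$, where $D\supseteq C$ is a cone with $\lin D=\lin C$.
\end{itemize}
For $F\in P(C)$, let $\Psi_F$ be the family of chains $\gamma$ in $P(C)_{>F}$ with $\gamma\cup\{F\}\in\Psi$. By Lemma~\ref{local} it is again a family of one of these kinds, in $V_F$. It is the relative family of $C_F\subseteq D_F$ if $\Psi$ is relative and $F\in P(D)$. Otherwise it is the absolute family of $C_F$.

A {\em height} for $\Psi$ is a function
$$
\varphi=y-\nu,\qquad \nu=\sum_{e\in E}a_e|\ell_e|,
$$
where all $a_e\geq0$ and $y$ is a linear form with $y\leq0$ on $D$. It is concave, and linear on each face. A face is {\em high} if $\varphi$ is positive somewhere on it, or equivalently on one of its rays. Let $\Psi^+$ consist of the chains in $\Psi$ all of whose elements are high, and let $\Psi^-=\Psi\setminus\Psi^+$. The partition $\Psi^+,\Psi^-$ is increasing.

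\begin{proposition}\label{sweep}
Let $\varphi$ be a height for $\Psi$. If $\Psi$ is absolute and $n>0$, assume that some ray is high. Then $\Psi^+$ and $\Psi^-$ are $n$-shellable. In particular, every absolute family is $n$-shellable.
\end{proposition}

\begin{proof}
The last statement follows from the others: if $n>0$, then $C\neq V$, so some nonzero linear form is a height. We use induction on $n$. For $n=0$ the family $\Psi$ is empty or equals $\{\emptyset\}$. Let $n>0$ and $L=\lin C$.

{\em Step 1: a single ray.} Let $\psi=y-\nu$ be any height for $\Psi$ that vanishes on a ray $\rho\not\subseteq D$. In this step ``high'' refers to $\psi$. Let $\Psi(\psi,\rho)$ be the family of nonempty chains in $\Psi$ whose least element contains $\rho$ and is not high. We claim that it is $n$-shellable if $\Psi$ is relative or some ray is high, and that otherwise $\Psi(\psi,\rho)\cup\{\emptyset\}$ is $n$-shellable.

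On $\St\rho$, the terms of $\nu$ that do not vanish on $\rho$ are linear and nonnegative. So on $\St\rho$ we have
$$
\psi=y'-\sum_{e:\ \ell_e|_\rho=0}a_e|\ell_e|,
$$
where the linear form $y'$ vanishes on $\rho$ and is nonpositive on $D\cap\St\rho$. The right side descends to a height for $\Psi_\rho$, and a face $G\supseteq\rho$ is high if and only if $\bar G$ is. Hence $\Psi(\psi,\rho)$ has the increasing partition
$$
\{\{\rho\}\}*\Psi_\rho^+,\qquad\{\emptyset,\{\rho\}\}*\Psi_\rho^-.
$$
If $\Psi$ is relative, so is $\Psi_\rho$. If some ray is high, then by concavity $\psi$ is positive at points arbitrarily near a nonzero point of $\rho$, so some ray of $V_\rho$ is high. In both cases the induction hypothesis applies. In the remaining case $\Psi(\psi,\rho)\cup\{\emptyset\}=\{\emptyset,\{\rho\}\}*\Psi_\rho$, and $\Psi_\rho$ is absolute. This proves the claim.

{\em Step 2: the rays with $y>0$.} Write $\varphi=y-\nu$. Increasing all $a_e$ slightly, we keep the same high rays and make $\varphi$ nonzero on every ray. We may then perturb $y$ within the polar cone of $D$, so that $y<0$ on $D\setminus L$ and $y$ vanishes on no ray outside $L$. Two rays in an open half-space have different zero sets. So after a generic perturbation of the $a_e$, the ratio $y/\nu$ takes distinct values $s_1>\cdots>s_k>0$ on the rays $\rho_1,\ldots,\rho_k$ on which $y>0$.

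The height $\psi_j=y-s_j\nu$ vanishes on $\rho_j$, and its high rays are $\rho_1,\ldots,\rho_{j-1}$. Thus $\Psi(\psi_j,\rho_j)$ consists of the chains whose least element has $\rho_j$ as its first ray. If $\Psi$ is absolute, then $s_1>1$, and we add the empty chain to the first of these families. All of them are $n$-shellable by Step 1. Those with $s_j>1$ form an increasing partition of $\Psi^+$. The others, followed by
$$
\Psi^0=\{\gamma\in\Psi\ :\ \gamma\neq\emptyset,\ \min\gamma\subseteq\{y\leq0\}\},
$$
form an increasing partition of $\Psi^-$. It remains to shell $\Psi^0$.

{\em Step 3: reduction to a half-space.} If $\Psi$ is absolute, replace $D$ by the cone generated by $C$ and all rays on which $y<0$. The resulting relative family has the same $\Psi^0$, and still $y<0$ on $D\setminus L$. So we may assume that $\Psi$ is relative, and also that $D\neq C$.

Suppose that $C=L$. Then $C=0$, since $C$ is unpinched. Enlarge $D$ slightly, without changing $P(D)$ or the sign of $y$ on it, so that it contains an interior point $x$ of an $n$-dimensional face $T$. Let $C'=\R_{\geq0}x$. Then $P(0)\setminus P(C')=\{T\}$. So $\Psi^0$ consists of the corresponding family for $C'\subseteq D$, followed by $\Lambda_T$. By Lemma~\ref{cell} we may replace $C$ by $C'$.

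Now Lemma~\ref{grow} applies. Its cones have lineality space $L$, so they are unpinched by Lemma~\ref{local}(1). The families $\Delta(P(C_{i-1}))\setminus\Delta(P(C_i))$, for $i=m,\ldots,1$, form an increasing partition of $\Psi$, and we treat them one at a time. We may therefore assume that there is a linear form $w\neq0$ with $w\leq0$ on $D$ and $w\geq0$ on every face that occurs in a chain of $\Psi$.

{\em Step 4: the rays with $w>0$.} Choose new positive weights $a_e$, generic and so small that $y>\nu$ on all rays with $y>0$. On the rays with $y<0<w$, the ratio $(\nu-y)/w$ takes distinct positive values. Order these rays by increasing value.

If $\rho$ has value $s$, then $\psi=y+sw-\nu$ is a height vanishing on $\rho$, and $\rho\not\subseteq D$. Among the rays outside $L$ with $w\geq0$, the high ones for $\psi$ are those with $y>0$ and those preceding $\rho$. Consequently the families $\Psi(\psi,\rho)$, followed by
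$$
\Psi^{00}=\{\gamma\in\Psi^0\ :\ \min\gamma\subseteq\{w=0\}\},
$$
form an increasing partition of $\Psi^0$. By Step 1, only $\Psi^{00}$ is left.

{\em Step 5: the hyperplane $w=0$.} Sort the chains of $\Psi^{00}$ by their greatest element $G$ contained in $\{w=0\}$, and order the classes by increasing $\dim G$. This partition is increasing. The elements above $G$ in such a chain are high for $w$, because $w$ is nonnegative and not identically zero on them. Hence the class of $G$ is
$$
\Lambda_G*\Psi_G^+,
$$
where $\Psi_G^+$ is formed with the height that $w$ induces on $V_G$. Since $w\neq0$, some ray of $V_G$ is high. By induction $\Psi_G^+$ is $(n-\dim G)$-shellable. By Lemma~\ref{cell} the class is $n$-shellable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{first}]
Realize $\L$ by forms $\ell_e$ spanning $V^*$, and let $C=\{\ell_g\leq0\}$. Then $P(C)=\L^{++}$, and $C$ is not a subspace. For $X\in\L^{++}$, the cone $C\cap\St X$ is the set of points whose sign vector lies in $\U_X$. So $C$ is unpinched, and Proposition~\ref{sweep} applies.
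\end{proof}

\section{Balls that are not shellable}

We now prove Theorem~\ref{example}. The obstruction is a set of regions none of which can be the last of the set in a shelling. It is of the same kind as the absence of corners in Hall's example for the cross polytope (see~\cite{CCMW}), but our construction is realizable.

Let $m=d+1\geq6$. On $\R^3$, with coordinates $t_1,t_2,t_3$, put $s=t_1+t_2+t_3$. Let $v_1,\ldots,v_6$ be the forms
$$
t_1,\ t_2,\ t_3,\ t_1+s,\ t_2+s,\ t_3+s,
$$
and let $v_7,\ldots,v_m$ be generic forms close to $s$. Any three of the $v_i$ are independent. We call the sign vectors of the regions of this central arrangement {\em chambers}. In the plane $s=1$, the all-positive chamber $\tau_0$ is the triangle $t_1,t_2,t_3>0$. The six other chambers that share a ray with it are three trapezoids and three parallelograms. Let $\C$ be the set of all chambers other than $\tau_0$.

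\begin{lemma}\label{walls}
Every $\tau\in\C$ has a set $S$ of three walls such that $\tau_i=-$ for some $i\notin S$. Of the eight vectors in $\{+,-\}^m$ that agree with $\tau$ outside $S$, at least one is not a chamber.
\end{lemma}

\begin{proof}
The first statement is clear if $\tau$ has more than three walls. Suppose that $S$ is the set of all walls of $\tau$, that $|S|=3$, and that $\tau$ agrees with $\tau_0$ outside $S$. If they differ on all of $S$, then $\tau_0=-\tau$, which is impossible as $m>3$. Otherwise $\tau$ is a triangle sharing a ray with $\tau_0$, and there is none.

If all eight vectors were chambers, the convex set $\{\tau_iv_i>0\ \hbox{for all}\ i\notin S\}$ would meet all open orthants of the basis $(v_i)_{i\in S}$. It would then contain the origin, which it does not.
\end{proof}

Define $\pi:\R^m\to(\R^3)^*$ by $\pi(x)=\sum x_iv_i$, and let $q=(1,1,1)$. Put
$$
\Pi=\{p\in(\R^3)^*\ :\ p(q)=-1\},\qquad A=\pi^{-1}(\Pi)\cong\R^d.
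$$
All $v_i(q)$ are positive. So the faces of the arrangement of the hyperplanes $x_i=0$ in $A$ correspond to the sign vectors with at least one negative entry. Choose a triangle $\Theta\subset\Pi$ whose interior meets the image of each of these faces. We require that no side of $\Theta$ be parallel to one of the lines $\operatorname{span}(v_i,v_j)\cap q^\perp$. Our arrangement consists of the $m$ coordinate hyperplanes in $A$ and the three hyperplanes bounding the prism $\pi^{-1}(\Theta)$.

For $\tau\in\{+,-\}^m\setminus\{\tau_0\}$, let $R_\tau$ be the closed region inside the prism with coordinate signs $\tau$. Its recession cone is $\{x\in\ker\pi:\tau_ix_i\geq0\ \hbox{for all}\ i\}$. By Gordan's theorem, $R_\tau$ is bounded if and only if $\tau\in\C$. In particular $\L^{++}$ has dimension $d$.

\begin{lemma}
The bounded complex of this arrangement is a $PL$ ball.
\end{lemma}

\begin{proof}
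Consider the linear parts of $k\leq2$ prism walls and $d-k$ coordinates. A common zero $x$ has at most $k+1$ nonzero coordinates and satisfies $\pi(x)(q)=0$. If $k=0$, then $x=0$. If $k=1$, then $\pi(x)=0$ by the choice of $\Theta$, and for $k=2$ this is automatic. Again $x=0$, as any three $v_i$ are independent. So these $d$ linear parts are independent. It follows that the three prism walls form the only non-spanning circuit among all $d+4$ linear parts.

Suppose that $X$ is pinched. The linear parts of the inequalities that are strict on $X$ then define a nonzero subspace. So they do not span, and by Farkas' lemma each of them belongs to a circuit among them. Hence none of them is a coordinate, and $X$ lies on all $m$ coordinate hyperplanes. But $0\notin A$. Thus no covector is pinched, and Lemma~\ref{second} and Theorem~\ref{main} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
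Suppose that $\L^{++}$ has a shelling, and let $R_\tau$ come last among the regions indexed by $\C$. Choose $S$ as in Lemma~\ref{walls}. There is a face $X$ of $R_\tau$ with zero set $S$. Its link $\L_{>X}$ is the boundary of an octahedron, and by Lemma~\ref{walls} the subcomplex $\L^{++}_{>X}$ is proper.

The shelling induces a shelling of $\L^{++}_{>X}$. Indeed, the intersection of two bounded regions containing $X$ lies in a facet that the later one shares with a predecessor, and this facet contains $X$. Changing one sign of $\tau$ in $S$ gives another member of $\C$, whose region precedes $R_\tau$. So the triangle of $R_\tau$ in the link is attached along its whole boundary. Hence $\L^{++}_{>X}$ has nonzero second homology, which is impossible for a proper subcomplex of a $2$-sphere.
\end{proof}

\section{Final remarks}

For real arrangements, Theorems~\ref{real} and~\ref{example} show that exactly one subdivision is required in general. For affine oriented matroids our results leave two possible values, one and two. Section 6 orders rays and cells by real-valued functions, and we have no substitute for them in the non-realizable case.

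\begin{question}
Let $(E,\L,g)$ be an affine oriented matroid whose bounded complex is a ball. Is $\Delta(\L^{++})$ shellable?
\end{question}

The arrangements of Section 7 contain a prism, so they are not uniform. They begin in dimension five, while polyhedral balls of dimension at most two are always shellable.

\begin{question}
Is there a hyperplane arrangement in $\R^3$ or $\R^4$ whose bounded complex is a non-shellable ball?
\end{question}

\end{document}
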